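\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[inner=3cm,outer=3cm,bottom=3.5cm,top=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\occ}[1]{\big[\!\big[ #1\big]\!\big]}
\DeclareMathOperator{\sign}{sign}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \textbf{#1}}

\begin{document}

\title{\bf Annihilation of the minority phase in\\ porous medium equations with nonlocal pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the long-time behaviour of sign-changing solutions of
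$$
\partial_t u=\nabla\cdot(|u|^{m-1}\nabla p),\quad p=(-\Delta)^{-s}u,
$$
for $1<m\le 2$, $0<s<1$ and every dimension $N\ge1$. Let the total mass $M$ be positive. For $m<2$ we prove that the negative phase disappears completely in finite time if it initially decays like $|x|^{-(N+2-2s)/(2-m)}$, and that this exponent is optimal. For $m=2$ and compactly supported data we prove that $|u|$ stays below a Barenblatt solution whose mass decreases to $M$ at an explicit rate, although the equation has no comparison principle. This gives finite speed of propagation and convergence to the Barenblatt solution of mass $M$. The negative phase then decays faster than every power of $t$, and it disappears in finite time if $s>1/2$. When $M=0$ both phases are consumed at an algebraic rate. The results hold for every entropy solution, so no uniqueness theorem is needed.
\end{abstract}

{\small\tableofcontents}

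\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{model}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(|u|^{m-1}\nabla p),\quad p=(-\Delta)^{-s}u, &\text{for } x\in\RN,\ t>0,\\[2mm]
u(x,0)=u_0(x) &\text{for } x\in\RN,
\end{array}\right.
\end{equation}
where $N\ge1$, $0<s<1$, $1<m\le2$, and $u_0\in L^1(\RN)\cap L^\infty(\RN)$ \emph{may change sign}. We write $M=\int u_0\,dx$ for the total mass.

Nonnegative solutions have been much studied. For $m=2$, Caffarelli and V\'azquez proved existence, finite propagation and convergence to a self-similar profile \cite{CV,CV2}. H\"older continuity for $s\neq1/2$ was obtained in \cite{CSV}, and convergence rates in dimension one in \cite{CHSV}. Stan, del Teso and V\'azquez \cite{STV} introduced the exponent $m$ and discovered that $m=2$ separates finite from infinite propagation; see also \cite{STV2,survey}. The equation has no comparison principle, and the recent paper \cite{dTGJ} lists uniqueness for $N\ge2$ as open.

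The sign-changing problem is proposed in the last section of \cite{STV}, both for $m=2$ and for general $m$. It describes two phases, $u_+$ and $u_-$. Each phase repels itself and attracts the other one, and the two cancel where they meet. Only the difference $M$ of their masses is conserved. The basic question is whether the cancellation runs to completion, so that the two-phase problem ends up as the one-phase problem.

For the local equation $u_t=\Delta(|u|^{m-1}u)$ the answer is a theorem of Kamin and V\'azquez \cite{KV}: compactly supported solutions with $M>0$ become nonnegative in finite time. That theory is built on the comparison principle. For \eqref{model}, signed weak solutions and decay estimates were obtained by Biler, Imbert and Karch \cite{BIK} for the mobility $|u|$, and by Dao and D\'iaz \cite{DD} for general powers. The closest asymptotic result is due to Biler, Karch and Monneau \cite{BKM}. They treat $N=1$, $m=2$ by integrating in $x$, which restores comparison, and they prove that the rescaled \emph{primitive} of $u$ converges. We know of no result on the mass of the separate phases or on the asymptotic profile of signed solutions for $N\ge2$. Nor do we know of a result on the disappearance of a phase in any dimension.

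\medskip

\noindent{\bf Other related models.} For $N=1$, $m=2$, $s=1/2$, equation \eqref{model} governs dislocations of two orientations. It is the limit of a system of charges that annihilate on collision \cite{vMPP}. For $N=2$, $m=2$, $s=1$ it is the Chapman--Rubinstein--Schatzman model for signed vortices \cite{AMS}.

\subsection{Main results}

We use throughout the notation
$$
\sigma=1-s,\qquad \theta=m-1,\qquad \nu=N+2\sigma,\qquad f(k)=|k|^\theta,\qquad z=x-y,
$$
and $\jp{x}=(1+|x|^2)^{1/2}$. With $\kappa=4^\sigma\Gamma(\nu/2)/(2\pi^{N/2}\Gamma(s))$ we set
$$
v_\eps[u](x)=\kappa\int_{|z|>\eps}\frac{z\,u(y)}{|z|^{\nu}}\,dy,\qquad
\LL_\eps u(x)=2\sigma\kappa\int_{|z|>\eps}\frac{u(x)-u(y)}{|z|^{\nu}}\,dy .
$$
As $\eps\to0$ these are the velocity $v=-\nabla p$ and its divergence $(-\Delta)^\sigma u$. They also make sense for $N=1$, $s\ge1/2$. The equation reads $u_t+\nabla\cdot(f(u)v)=0$.

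A function $h(x,t,k)$ is called \emph{admissible} if, for $t$ and $k$ in bounded sets, it is bounded, nondecreasing in $k$, continuous for $k\ne0$, and Lipschitz in $(x,t)$ uniformly in $k$, with $|\nabla_xh|\le C/\jp{x}$. We associate with it
\begin{equation}\label{triple}
\Psi=\int_0^uh\,dk,\qquad Y=\int_0^uf'\,\nabla_xh\,dk,\qquad \Phi=f(u)h(x,t,u)-\int_0^uf'h\,dk,
\end{equation}
$$
\NN_\eps[h]=\int_{\RN}\big(Y\cdot v_\eps[u]-\Phi\,\LL_\eps u\big)\,dx .
$$
Note that $\Phi=\int_0^uf\,\partial_kh\,dk$ when $h$ is smooth. If we multiply the equation by $h(x,t,u)$, a smooth solution satisfies $\frac{d}{dt}\int\Psi=\int\partial_t\Psi+\lim_{\eps\to0}\NN_\eps[h]$. Here $\partial_t$ acts on the explicit dependence on $t$. In the spirit of Kruzhkov \cite{Kru} and Alibaud \cite{Ali}, we keep one inequality.

\begin{defn}\label{def}
A function $u\in L^\infty(0,\infty;L^1\cap L^\infty)$ is an entropy solution of \eqref{model} if the following two conditions hold.

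(i) The integral $\int_0^T\!\iint_{|z|<1}f(u(x))\,|u(x)-u(y)|\,|z|^{1-\nu}\,dx\,dy\,dt$ is finite for every $T$.

(ii) There is a set $\TT\subset[0,\infty)$ of full measure, with $0\in\TT$ and $u(0)=u_0$, such that
\begin{equation}\label{entropy}
\Big[\int_{\RN}\Psi\,dx\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_{\RN}\partial_t\Psi\,dx\,dt+\liminf_{\eps\to0}\int_{t_1}^{t_2}\NN_\eps[h]\,dt
\end{equation}
for every admissible $h$ and all $t_1<t_2$ in $\TT$.
\end{defn}

Statements about $u(\cdot,t)$ are always meant for $t\in\TT$.

\begin{theorem}\label{ThmExist}
Let $1<m\le2$. For every $u_0\in L^1(\RN)\cap L^\infty(\RN)$ there exists an entropy solution of \eqref{model}. Every entropy solution is a weak solution and conserves the total mass.
\end{theorem}

Our main result says that for $m<2$ the majority phase destroys the minority phase in finite time, even if the latter extends to infinity. Since $-u$ is a solution whenever $u$ is, we may take $M\ge0$.

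\begin{theorem}\label{ThmA}
Let $N\ge1$, $0<s<1$, $1<m<2$, and put
$$
\gamma=\frac{N+2-2s}{2-m}.
$$
Every entropy solution of \eqref{model} has the following properties.
\begin{enumerate}
\item[(a)] \textbf{(Asymptotic annihilation)} $\|u(t)\|_{L^1}\to|M|$ as $t\to\infty$.
\item[(b)] \textbf{(Annihilation in finite time)} If $M>0$ and $u_0\ge-C\jp{x}^{-\gamma}$ for some $C$, there is $T_*<\infty$ such that $u(\cdot,t)\ge0$ for all $t\ge T_*$.
\item[(c)] \textbf{(Zero mass)} If $M=0$ and $|u_0|\le C\jp{x}^{-\gamma}$, then $\|u(t)\|_{L^1}=O(t^{-\omega_1})$ for some $\omega_1=\omega_1(N,m,s)>0$.
\item[(d)] \textbf{(Optimality of $\gamma$)} Let $N<b<\gamma$. If $-C|x|^{-b}\le u_0\le-c|x|^{-b}$ for large $|x|$, with $c>0$, then $u_-(\cdot,t)\not\equiv0$ for all $t$, whatever the value of $M$.
\end{enumerate}
\end{theorem}

The exponent $\gamma$ is also the decay rate of the self-similar profiles of \cite{STVtrans}. For $m=2$ the self-similar (Barenblatt) solution of mass $\mu$ is explicit \cite{BKM,BIK}:
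\begin{equation}\label{baren}
U_\mu(x,t)=A(t)\big(R_\mu(t)^2-|x|^2\big)_+^\sigma,\qquad A(t)=\frac1{\nu c_1t},\qquad c_2A(t)R_\mu(t)^\nu=\mu .
\end{equation}
The constants $c_1,c_2$ are given in \eqref{getoor}. Every bounded function with compact support lies between $-U_{\mu_0}(\cdot,t_0)$ and $U_{\mu_0}(\cdot,t_0)$ for suitable $\mu_0,t_0>0$.

\begin{theorem}\label{ThmB}
Let $N\ge1$, $0<s<1$, $m=2$, and put
$$
\omega=\frac{2^{2s-N-1}\,\Gamma(1+N/2)}{\Gamma(s)\,\Gamma(2-s+N/2)} .
$$
Let $u$ be an entropy solution with $M\ge0$ and $|u_0|\le U_{\mu_0}(\cdot,t_0)$, where $\mu_0,t_0>0$.
\begin{enumerate}
\item[(a)] \textbf{(Comparison with loss of mass)} For all $t>0$,
\begin{equation}\label{comp}
|u(x,t)|\le U_{\mu(t)}(x,t+t_0),\qquad \mu(t)=M+(\mu_0-M)\Big(1+\frac t{t_0}\Big)^{-\omega}.
\end{equation}
In particular $u$ has \textbf{finite speed of propagation}, and
\begin{equation}\label{rate}
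\|u(t)-U_M(t+t_0)\|_{L^1}\le2(\mu_0-M)(1+t/t_0)^{-\omega}.
\end{equation}
If $M=0$, the support has radius $O(t^{(1-\omega)/\nu})$.
\item[(b)] \textbf{(The minority phase)} If $M>0$, then $\|u_-(t)\|_{L^\infty}=O(t^{-n})$ for every $n$. If moreover $s>1/2$, then $u(\cdot,t)\ge0$ for all large $t$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark}

\noindent(i) The exponent $m=2$ is critical for annihilation, as it is for propagation. For $m=2$, $s>1/2$ and compactly supported $(u_0)_+$, a negative phase with unbounded support survives for all time, however fast it decays; see Section \ref{sec.comm}.

\noindent(ii) We do not treat $m>2$. For $m=2$ and $s\le1/2$ we do not prove that the minority phase vanishes exactly.

\subsection*{Organization of the proofs}

\noindent$\bullet$ Sections \ref{sec.setting} and \ref{sec.exist} give the first properties of entropy solutions and prove Theorem \ref{ThmExist}.

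\noindent$\bullet$ Section \ref{sec.basic} contains the main tool, an identity for the part of $u$ that exceeds a barrier. It involves a jump kernel $J$ which changes sign, and this is why comparison fails. As with the ``true supersolutions'' of \cite{CV,STV}, the barrier is tested together with global information on $u$. Here the mass of the \emph{opposite} phase enters with a good sign.

\noindent$\bullet$ Section \ref{sec.A} proves Theorem \ref{ThmA}. While both phases are present, more mass flows down through the small levels of $u$ than the tails can store. Once the minority phase is small, the majority phase acts on it as a sublinear absorption.

\noindent$\bullet$ Section \ref{sec.B} proves \eqref{comp}. We add up the identities for a whole family of Barenblatt profiles of both signs, and the negative part of $J$ is then compensated. The method is related to calibration by a field of extremals, developed for the fractional Laplacian in \cite{CEF}. The resulting functional is a signed and truncated analogue of the entropy of \cite{CT}.

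\noindent$\bullet$ Section \ref{sec.minor} proves Theorem \ref{ThmB}(b). The last step is a De Giorgi iteration, a technique applied to the one-phase equation in \cite{CSV}.

\section{Functional setting}\label{sec.setting}

We write $\|\cdot\|_q$ for the norm of $L^q(\RN)$, and $|S|$ for the area of the unit sphere. We have $|v_\eps[u]|\le C_\eps\jp{\cdot}^{1-\nu}*|u|$ and
$$
f(u(x))\,\jp{x}^{\sigma-1}\jp{z}^{1-\nu}\le|u(x)|+\jp{x}^{-N-\sigma}+\jp{z}^{-N-\sigma}.
$$
Therefore
\begin{equation}\label{far}
\int f(u)\,|v_\eps[u]|\,\jp{x}^{\sigma-1}dx\le C_\eps\big(\|u\|_1+\|u\|_1^2\big).
\end{equation}
Since $|Y|\le Cf(u)/\jp{x}$ and $|\Phi|\le Cf(u)$, the quantity $\NN_\eps[h]$ is well defined. Exchanging $x$ and $y$ gives, for $\phi\in C^2$ with $|\nabla\phi|\le C/\jp x$,
\begin{equation}\label{sym}
\int u\,v_\eps[u]\cdot\nabla\phi\,dx=\frac\kappa2\iint_{|z|>\eps}\frac{z\cdot(\nabla\phi(x)-\nabla\phi(y))}{|z|^\nu}\,u(x)u(y)\,dx\,dy .
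\end{equation}

Let $u$ be an entropy solution.

\step{Weak formulation.} By Definition \ref{def}(i), $f(u)v_\eps[u]$ converges in $L^1_{\rm loc}$ to a flux that we denote by $f(u)v$. For $h=\pm\phi(x,t)$ we have $Y=\pm f(u)\nabla\phi$ and $\Phi=0$. Hence $u_t+\nabla\cdot(f(u)v)=0$ in distributions, with datum $u_0$.

\step{Masses.} For $h=\pm1$ and $h=\one_{k>0}$ we have $Y=\Phi=0$. Thus $\int u(t)=M$, and $M_\pm(t):=\|u_\pm(t)\|_1$ are nonincreasing. We extend them monotonically to all $t\ge0$, keeping $M_+-M_-=M$.

\step{Invariances.} The functions $-u$, $u(x,t_1+t)$ for $t_1\in\TT$, and $\alpha u(\xi x,\tau t)$ for $\alpha^\theta\xi^{2\sigma}=\tau$ are again entropy solutions. In particular this holds for the mass-preserving rescalings
\begin{equation}\label{scaling}
u^T(x,t)=T^{N\beta}u(T^\beta x,Tt),\qquad \beta=\frac1{N\theta+2\sigma}.
\end{equation}

\section{Existence of entropy solutions}\label{sec.exist}

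We complete the proof of Theorem \ref{ThmExist}.

\step{Approximate problem.} Let $f_n(k)=(k^2+n^{-2})^{\theta/2}-n^{-\theta}$. This function is smooth and increasing in $|k|$, and it satisfies $0\le f_n\le f$ and $f_n(k/2)\ge f_n(k)/4$. Consider
$$
u_t+\nabla\cdot(f_n(u)v[u])=n^{-1}\Delta u,
$$
with a mollification of $u_0$ as datum. Let $X=L^1\cap C_b^\alpha$ with $(2\sigma-1)_+<\alpha<1$, so that $\|v[u]\|_\infty\le C\|u\|_X$. The Duhamel formula gives a local solution $u^n$ in $X$, and it is smooth by bootstrapping. Define \eqref{triple} with $f_n$ in place of $f$. For smooth admissible $h$ with bounded derivatives,
\begin{equation}\label{visc}
\frac d{dt}\int\Psi\le\int\partial_t\Psi+\lim_{\eps\to0}\NN_\eps[h]+\frac1n\int\Delta_x\Psi .
\end{equation}
If $h=h(k)$, then $Y=0$ and $\Phi$ is a nondecreasing function of $u$, so $\NN_\eps[h]\le0$. Hence $\|u^n(t)\|_1$ and $\|u^n(t)\|_\infty$ do not increase. The Duhamel estimate for $\|u^n\|_X$ is then linear, and the solution is global.

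\step{Estimate of the near field.} We drop the index $n$ from $u^n$. Take $h=|k|^\theta\sign k$, after smoothing it. Then \eqref{visc} gives
$$
\int_0^\infty\!\!\iint D\,|z|^{-\nu}\le C,\qquad D=(u(x)-u(y))\,(\Phi(x)-\Phi(y)).
$$
Let $b=\max\{|u(x)|,|u(y)|\}$. At least a quarter of the interval between $u(x)$ and $u(y)$ lies in $\{|k|\ge b/2\}$. Therefore
\begin{equation}\label{Dlow}
D\ge c\,f_n(b)\,b^{\theta-1}|u(x)-u(y)|^2,\qquad f_n(u(x))\,|u(x)-u(y)|\le C(Db)^{1/2}.
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{near}
\int_0^T\!\!\iint_{|z|<\eps}f_n(u(x))\,|u(x)-u(y)|\,|z|^{1-\nu}\le C_T\,\eps^{1-\sigma}.
\end{equation}

For general $h$ and $\eps'<\eps$ we have
$$
\NN_{\eps'}[h]-\NN_\eps[h]=\frac\kappa2\iint_{\eps'<|z|<\eps}\frac{u(y)-u(x)}{|z|^\nu}\Big(z\cdot(Y(x)+Y(y))+2\sigma(\Phi(x)-\Phi(y))\Big).
$$
Split $\Phi(x)-\Phi(y)$ into a change of the value of $u$ and a change of the point. The first part contributes a nonpositive amount. The second part is at most $2\|\nabla_x h\|_\infty f_n(u(y))|z|$ in absolute value. So \eqref{visc} and \eqref{near} give, for $t_1<t_2\le T$,
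\begin{equation}\label{epsform}
\Big[\int\Psi\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\Big(\int\partial_t\Psi+\NN_\eps[h]\Big)dt+C_T\|\nabla_xh\|_\infty\,\eps^{1-\sigma}+\frac{C_T}n\|\Delta_xh\|_\infty .
\end{equation}

\step{Compactness.} By \eqref{Dlow}, for each $\delta>0$ the functions $(|u^n|-\delta)_+\sign u^n$ are bounded in $L^2(0,T;H^\sigma)$. They differ from $u^n$ by at most $\delta$, so $u^n$ is equicontinuous in $L^1_{\rm loc}$ under translations in $x$. By \eqref{far} and \eqref{near}, $\partial_tu^n$ is bounded in $L^1(0,T;W^{-2,1}_{\rm loc})$. Hence $(u^n)$ is relatively compact in $L^1_{\rm loc}$; see \cite{Simon}.

Let $\zeta$ be a cutoff with $\one_{B_1}\le\zeta\le\one_{B_2}$. Use \eqref{epsform} with $\eps=1$ and with smoothings of $h=(1-\zeta(x/R))\sign k$. By \eqref{far},
$$
\int_{|x|>2R}|u^n(t)|\le\int_{|x|>R}|u^n(0)|+C_TR^{-\sigma}.
$$
Thus a subsequence converges in $L^1(\RN)$ at $t=0$ and at almost every $t$. These times form the set $\TT$.

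\step{Passage to the limit.} Condition (i) follows from \eqref{near} by Fatou's lemma. For fixed $\eps$ we let $n\to\infty$ in \eqref{epsform}; the weight in \eqref{far} controls the region of large $|x|$. The limit inequality involves no derivatives of $h$ other than $\partial_th$ and $\nabla_xh$. By mollification and dominated convergence it extends to all admissible $h$. Letting $\eps\to0$ gives \eqref{entropy}. \qed

\section{Basic estimates}\label{sec.basic}

We use test functions of the form $h=\int\one_{k>\Theta_\lambda(x,t)}\,d\pi(\lambda)$, where $\Theta_\lambda\ge0$ is an increasing family of barriers and $\pi$ has a bounded density. From \eqref{triple},
\begin{equation}\label{super}
\Psi=\int(u-\Theta_\lambda)_+\,d\pi,\qquad \NN_\eps[h]=\int I_\eps(\Theta_\lambda,u)\,d\pi,
\end{equation}
where
$$
I_\eps(\Theta,u)=-\int_{\{u>\Theta\}}\big(\nabla f(\Theta)\cdot v_\eps[u]+f(\Theta)\,\LL_\eps u\big)\,dx .
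$$
Differential inequalities below are meant in integrated form, between times of $\TT$.

\subsection{Constant barriers}

\begin{lemma}\label{LemConst}
If $k=k(t)>0$ is Lipschitz, then
\begin{equation}\label{level}
\frac d{dt}\int(u-k)_+\le-\int_{\{u>k\}}\Big(k'+2\sigma\kappa\,k^\theta\int\frac{(k-u(y))_+}{|z|^\nu}\,dy\Big)dx .
\end{equation}
Moreover,
\begin{equation}\label{smooth}
\|u_\pm(t)\|_\infty\le C\,t^{-N\beta}M_\pm(0)^{2\sigma\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $E=\{u>k\}$. In $\int_E\LL_\eps u$ the pairs in $E\times E$ cancel, so
$$
\int_E\LL_\eps u\ge2\sigma\kappa\int_E\int_{|z|>\eps}(k-u(y))_+|z|^{-\nu}.
$$
Apply \eqref{entropy} and \eqref{super} with $\Theta_\lambda=k+\lambda$ and $\pi$ the uniform probability on $(0,\delta)$. Letting $\eps\to0$ and then $\delta\to0$ gives \eqref{level}.

Let $\mu=M_+(0)>0$. For any $r$, the inner integral in \eqref{level} is at least $|S|kr^{-2\sigma}/(2\sigma)-\mu r^{-\nu}$. For $r^N$ a large multiple of $\mu/k$, this is at least $ck^{1+2\sigma/N}\mu^{-2\sigma/N}$. Hence $u\le k(t)$ if $k(0)=\|u_0\|_\infty$ and $k'=-c'k^{1+1/(N\beta)}\mu^{-2\sigma/N}$. This proves \eqref{smooth}.
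\end{proof}

\subsection{An identity for general barriers}

We need two kinds of barriers: $\Theta=\alpha(L^2+|x|^2)^{-b/2}$ with $b>N$, and, for $m=2$, $\Theta=A(\lambda-|x|^2)_+^\sigma$. In both cases put $g=f(\Theta)$ and
\begin{equation}\label{J}
J(x,y)=-\nabla_x\cdot\Big(g(x)\frac{\kappa z}{|z|^\nu}\Big)=\kappa\,\frac{2\sigma g(x)-z\cdot\nabla g(x)}{|z|^\nu}.
\end{equation}
Let $g_r(y)$ be the mean of $g$ on the sphere $\partial B_r(y)$. The divergence theorem gives
\begin{equation}\label{Jint}
\int_{|z|>r}J(x,y)\,dx=\kappa|S|\,r^{-2\sigma}g_r(y)\ge0 .
\end{equation}

\begin{lemma}\label{LemKato}
Let $u\in L^1\cap L^\infty$, $w=u-\Theta$ and $E=\{w>0\}$. Then
\begin{equation}\label{kato}
I_\eps(\Theta,u)=\int_EG_\eps\,dx+\int w_+e_\eps\,dy-\iint_{|z|>\eps}J(x,y)B(x,y)\,dx\,dy,
\end{equation}
where $G_\eps=-\nabla g\cdot v_\eps[\Theta]-g\LL_\eps\Theta$, $\ e_\eps=\kappa|S|\eps^{-2\sigma}(g_\eps-g)$, and
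$$
B(x,y)=\one_E(x)\,w_-(y)+\one_{E^c}(x)\,w_+(y).
$$
\end{lemma}

\begin{proof}
For any $\phi\in L^1\cap L^\infty$,
\begin{equation}\label{op}
-\nabla g\cdot v_\eps[\phi]-g\LL_\eps\phi=\int_{|z|>\eps}J(x,y)\phi(y)\,dy-\kappa|S|\eps^{-2\sigma}g\phi .
\end{equation}
Take $\phi=w$ and integrate over $E$. Then use $\one_E(x)w(y)=w_+(y)-B(x,y)$ and \eqref{Jint}. Fubini's theorem applies because $\int_{|z|>\eps}|J|\,dx$ is bounded in $y$.
\end{proof}

\subsection{Barriers with algebraic decay}

Let $\rho(x)=(L^2+|x|^2)^{1/2}$ and $\Theta=\alpha\rho^{-b}$. Then
\begin{equation}\label{Jtail}
J(x,y)=\kappa\,\frac{g(x)}{|z|^\nu}\Big(2\sigma+\theta b\,\frac{x\cdot z}{\rho(x)^2}\Big).
\end{equation}

\begin{lemma}\label{LemAlg}
There are $\eta\in(0,1/4)$ and $C$, depending only on $N,m,s,b$, such that
\begin{equation}\label{Jbounds}
J\ge0\quad\text{if }|z|\le2\eta\rho(x),\qquad |J|\le Cg(x)\rho(x)^{-\nu}\quad\text{if }|z|\ge\eta\rho(x)/2,
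\end{equation}
and such that, for $0<\eps\le r\le\eta L$,
\begin{equation}\label{alg}
I_\eps(\Theta,u)\le\int_E\Big(Cg\rho^{-\nu}\|u_+\|_1-\int_{|z|>r}J(x,y)u_-(y)\,dy\Big)dx+C\|D^2g\|_\infty\|u\|_1\,\eps^{2-2\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
For small $\eta$, \eqref{Jbounds} follows from \eqref{Jtail} and $\nu>1$. The term with $e_\eps$ in \eqref{kato} gives the last term of \eqref{alg}. We estimate the two parts of $B$ separately.

\emph{The part with $w_-$.} Fix $x\in E$ and put $d=\eta\rho(x)$. Since $\Theta>0$, we have $w_-\ge u_-$ and $\Theta+u_--u_+\le w_-\le\Theta+u_-$. Hence $-Jw_-\le-Ju_-$ for $|z|\le d$, and $-Jw_-\le-J(\Theta+u_-)+|J|u_+$ for $|z|>d$. By \eqref{Jbounds},
$$
-\int_{|z|>\eps}Jw_-\,dy\le-\int_{|z|>d}J\,\Theta(y)\,dy-\int_{|z|>r}Ju_-\,dy+Cg\rho^{-\nu}\|u_+\|_1 .
$$
The first term on the right absorbs $G_\eps$. Indeed, by \eqref{op} and Taylor's formula,
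\begin{align*}
G_\eps(x)-\int_{|z|>d}J\,\Theta(y)\,dy&=\int_{\eps<|z|<d}J\,(\Theta(y)-\Theta(x))\,dy-\kappa|S|d^{-2\sigma}g\Theta\\
&\le(C'\eta^2-\kappa|S|)\,d^{-2\sigma}g\Theta .
\end{align*}
Here $C'$ does not depend on $\eta$, so this is negative for small $\eta$.

\emph{The part with $w_+$.} Fix $y$ and put $d=\eta\rho(y)$. Recall that $\rho$ is $1$-Lipschitz. If $|z|\le d$, then $|z|\le2\eta\rho(x)$ and $J\ge0$. If $|z|>d$, then $|z|>\eta\rho(x)/2$. By \eqref{Jint} and \eqref{Jbounds},
$$
-\int_{E^c\cap\{|z|>\eps\}}J\,dx\le-\int_{E^c\cap\{|z|>d\}}J\,dx\le\int_{E\cap\{|z|>d\}}J\,dx\le C\int_Eg\rho^{-\nu}dx .
$$
Multiply by $w_+(y)\le u_+(y)$ and integrate in $y$.
\end{proof}

\section{Annihilation in the case $1<m<2$}\label{sec.A}

In this section $0<\theta<1$ and $\gamma=\nu/(1-\theta)$.

\subsection{Tail control}

\begin{lemma}\label{LemTail}
Let $N<b\le\gamma$. There are $c_0,C_0>0$, depending only on $N,m,s,b$, with the following property. Let $L>0$, let $a(t)\ge0$ be Lipschitz on a time interval, and put $\Theta=a^{1/(1-\theta)}\rho^{-b}$. Suppose that, for all $x$ and almost every $t$ in the interval,
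\begin{equation}\label{cond}
a'(t)\,\rho(x)^{\nu-(1-\theta)b}\ge C_0\int u_+\,dy+C_0\int_{|y|>c_0L}u_-\,dy-c_0\int_{|y|\le c_0L}u_-\,dy .
\end{equation}
Then $\int(u-\Theta)_+\,dx$ is nonincreasing on that interval.
\end{lemma}

\begin{proof}
Let $\Theta_\lambda$ be the barrier with $a+\lambda$ in place of $a$, and let $\pi$ be the uniform probability on $(0,\delta)$. The corresponding test function is
$$
h=\min\big\{1,\ \delta^{-1}\big((k_+\rho^b)^{1-\theta}-a(t)\big)_+\big\},
$$
which is admissible. With $g=f(\Theta_\lambda)$ we have $(1-\theta)\,\partial_t\Theta_\lambda=a'g\rho^{-(1-\theta)b}$.

We use \eqref{alg} with $r=\eps$. Note that $x\cdot z\ge-|y|^2/4$. If $|y|\le cL$ with $c$ small, the bracket in \eqref{Jtail} is therefore at least $\sigma$, and $|z|\le2\rho(x)$. So $J\ge\sigma\kappa2^{-\nu}g\rho^{-\nu}$ for these $y$. For all $y$ we have $J\ge-Cg\rho^{-\nu}$, by \eqref{Jbounds}. Thus, for suitable $c_0$ and $C_0$,
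$$
(1-\theta)\,I_\eps(\Theta_\lambda,u)\le\int_{\{u>\Theta_\lambda\}}g\rho^{-\nu}\,\mathcal R(t)\,dx+O(\eps^N+\eps^{2-2\sigma}),
$$
where $\mathcal R(t)$ is the right-hand side of \eqref{cond}. By \eqref{entropy}, \eqref{super} and \eqref{cond}, $\iint(u-\Theta_\lambda)_+\,dx\,d\pi$ is nonincreasing. Let $\delta\to0$.
\end{proof}

Take $L=1$ and $a(t)=a_0+C_0\int_0^t\|u(\tau)\|_1d\tau$. Then \eqref{cond} holds for both $u$ and $-u$, so
\begin{equation}\label{tail}
\int\big(u_\pm(t)-a(t)^{\frac1{1-\theta}}\jp{x}^{-b}\big)_+dx\le\int\big((u_0)_\pm-a_0^{\frac1{1-\theta}}\jp{x}^{-b}\big)_+dx .
\end{equation}
We rewrite this for $u^T$, taking $b=\gamma$ and $a_0=T$. Put $K=(1+C_0\|u_0\|_1)^{1/(1-\theta)}$. Since $N\beta(1-\theta)-\nu\beta=-1$, we obtain for $t\ge1$
\begin{equation}\label{tailT}
\int\big(u^T_\pm(t)-Kt^{\frac1{1-\theta}}|x|^{-\gamma}\big)_+dx\le\int\big((u_0)_\pm-T^{\frac1{1-\theta}}\jp{x}^{-\gamma}\big)_+dx .
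\end{equation}
The right-hand side tends to $0$ as $T\to\infty$.

\subsection{Loss of mass}

\begin{lemma}\label{LemLoss}
For all $K_1,\mu>0$ there is $\delta>0$ with the following property. If $\|u_0\|_1\le K_1$, $M_\pm(2)\ge\mu$, and
$$
\int\big(|u(t)|-K_1|x|^{-\gamma}\big)_+dx\le\delta\qquad\text{for }1<t<2,
$$
then $M_+(2)\le M_+(1)-\delta$.
\end{lemma}

\begin{proof}
All constants depend only on $N,m,s,K_1,\mu$. Let $1<t<2$. By \eqref{smooth}, $|u|\le K_2$. Choose $R$ with $\int_{|x|>R}K_1|x|^{-\gamma}\le\mu/4$, and require $\delta\le\mu/4$. Then $\int_{B_R}u_\pm\ge\mu/2$. For $0<k\le\mu/(4|B_R|)$ and $x\in B_R$ this gives
$$
|\{u>k\}\cap B_R|\ge\frac\mu{4K_2},\qquad\int\frac{(k-u(y))_+}{|z|^\nu}\,dy\ge\frac\mu{2(2R)^\nu}.
$$
Fix $t_1\in\TT\cap(7/4,2)$. By \eqref{level},
$$
\int(u(t_1)-k)_+\le M_+(1)-ck^\theta .
$$
On the other hand, the mass stored below the level $k$ is
$$
\int\min\{u_+(t_1),k\}\le\int\min\{K_1|x|^{-\gamma},k\}\,dx+\delta=Ck^{1-N/\gamma}+\delta .
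$$
The decisive fact is that
$$
1-\frac N\gamma=1-(1-\theta)\frac N{N+2\sigma}>\theta .
$$
We may therefore fix $k$ with $Ck^{1-N/\gamma}\le ck^\theta/2$, and then take $\delta\le ck^\theta/4$. Adding the two estimates gives $M_+(t_1)\le M_+(1)-\delta$.
\end{proof}

\noindent{\sc Proof of Theorem \ref{ThmA}, part (a).} Suppose that $M_\pm(t)\ge\mu>0$ for all $t$. By \eqref{tailT}, Lemma \ref{LemLoss} applies to $u^T$ for all large $T$, with the same $\delta$. Then $M_+(2T)\le M_+(T)-\delta$ for all large $T$, which is absurd. So one of $M_\pm(t)$ tends to zero, and their difference is $M$. \qed

\subsection{Annihilation in finite time}

\noindent{\sc Proof of Theorem \ref{ThmA}, part (b).} We apply Lemma \ref{LemTail} to $-u^T$, with $b=\gamma$ and a barrier that collapses to zero. With $K$ as in \eqref{tailT}, set
$$
a_1=(2^{\gamma/2}K)^{1-\theta},\qquad a(t)=a_1-\frac{c_0M}2(t-1),\qquad t_1=1+\frac{2a_1}{c_0M}.
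$$
Thus $a(t_1)=0$. The time $t_1$ depends neither on $L$ nor on $T$. We choose first $L$ and then $T\in\TT$.

\step{The differential inequality.} Since $\int u_+^T\ge M$, the right-hand side of \eqref{cond} for $-u^T$ is at most
$$
C_0M_-(T)+(C_0+c_0)\int_{|y|>c_0L}u^T_+(t)\,dy-c_0M,\qquad 1\le t\le t_1 .
$$
By \eqref{tailT}, the integral is at most $CKt_1^{1/(1-\theta)}L^{N-\gamma}+o(1)$ as $T\to\infty$. By part (a), $M_-(T)\to0$. So we can fix $L$ such that, for all large $T$, the whole expression is at most $-c_0M/2=a'$. This is \eqref{cond}.

\step{Comparison at time $t=1$.} We have $\Theta(x,1)=2^{\gamma/2}K\rho^{-\gamma}\ge K\max\{L,|x|\}^{-\gamma}$. By the assumption on $u_0$, the right-hand side of \eqref{tailT} for $u_-^T$ vanishes when $T$ is large. Hence $u^T_-(x,1)\le K|x|^{-\gamma}$. Next apply \eqref{smooth} to $u^T$, starting at a time in $(1/4,1/2)$. For large $T$ this gives
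$$
\|u^T_-(1)\|_\infty\le CM_-(T/4)^{2\sigma\beta}\le KL^{-\gamma}.
$$
Hence $u^T_-(\cdot,1)\le\Theta(\cdot,1)$.

\step{Conclusion.} Lemma \ref{LemTail} gives $u^T_-\le\Theta$ for $1\le t\le t_1$. Since $\|\Theta(t)\|_1\to0$ as $t\to t_1$, and $M_-$ is nonincreasing, $M_-(t)=0$ for $t\ge Tt_1$. \qed

\subsection{Solutions of zero mass}

\noindent{\sc Proof of Theorem \ref{ThmA}, part (c).} Put $P=M_++M_-=2M_+$. By \eqref{tail} with $a_0$ large, $|u|\le a(t)^{1/(1-\theta)}|x|^{-\gamma}$, where $a'=C_0P$. Let $Q(T)=a(T)/T$. Then
$$
Q(3T)\le\tfrac13Q(T)+\tfrac23C_0P(T).
$$
We consider times $T=3^jT_0$, with $T_0$ chosen so that all of them belong to $\TT$. We may assume $P(T)>0$.

Suppose that $Q(T)\le2C_0P(T)$. Let $\tilde u(x,t)=\alpha u(\xi x,T+Tt)$, where $\alpha^\theta\xi^{2\sigma}=T$ and $\alpha\xi^{-N}=1/P(T)$. Then $\|\tilde u(0)\|_1=1$, and for $t\le2$
$$
|\tilde u|^{1-\theta}\le\frac{a(3T)}{TP(T)}\,|x|^{-\nu}\le4C_0|x|^{-\nu}.
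$$
Either $P(3T)\le P(T)/2$, or Lemma \ref{LemLoss} applies to $\tilde u$ with $\mu=1/4$. In both cases $P(3T)\le(1-\delta)P(T)$, with $\delta=\delta(N,m,s)\in(0,1/2]$.

Suppose instead that $Q(T)>2C_0P(T)$. Then $Q(3T)\le\frac23Q(T)$ and $P(3T)\le P(T)$.

Put $Z=Q+2C_0P/\delta$. In the first case $Z(3T)\le(1-\delta/2)Z(T)$. In the second case $Z(3T)\le Z(T)-Q(T)/3$ and $Z(T)\le(1+1/\delta)Q(T)$. So $Z(3^jT_0)$ decays geometrically, with a ratio that depends only on $N,m,s$. \qed

\subsection{Optimality of the decay exponent}

\noindent{\sc Proof of Theorem \ref{ThmA}, part (d).} Fix $T\in\TT$. By \eqref{tail}, $|u|\le C\jp{x}^{-b}$ for $t\le T$. Let $\chi$ and $\phi\ge0$ be smooth, with $\chi$ supported in $\{1<|x|<6\}$ and equal to $1$ on $\{2\le|x|\le5\}$, and $\phi\not\equiv0$ supported in $\{3<|x|<4\}$. Put $\chi_R=\chi(\cdot/R)$ and $\phi_R=\phi(\cdot/R)$, with $R$ large.

\step{A local energy estimate.} For $h=\chi_R^2|k|^{1-\theta}\sign k$ we have $Y=\theta u\nabla\chi_R^2$ and $\Phi=(1-\theta)\chi_R^2u$. We use \eqref{sym} and the identity
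$$
\int\chi_R^2u\,\LL_\eps u=\sigma\kappa\iint_{|z|>\eps}\frac{\big((\chi_Ru)(x)-(\chi_Ru)(y)\big)^2-u(x)u(y)\big(\chi_R(x)-\chi_R(y)\big)^2}{|z|^\nu}.
$$
In both formulas $u(x)u(y)$ multiplies a kernel bounded by $C\min\{|z|^2/R^2,|z|/R\}|z|^{-\nu}$. The kernel vanishes unless one of the two points is in the support of $\chi_R$. Separating $|z|\le R/2$ from $|z|>R/2$, we see that these terms are $O(R^{N-b-\nu})$. The initial term in \eqref{entropy} is $O(R^{N-(2-\theta)b})$, which is larger because $(1-\theta)b<\nu$. Hence
$$
\int_0^T\!\!\iint\frac{\big((\chi_Ru)(x)-(\chi_Ru)(y)\big)^2}{|z|^\nu}\le CR^{N-(2-\theta)b}.
$$

\step{The flux is too small.} On the support of $\phi_R$,
$$
|v_\eps[u](x)|\le\kappa\int_{|z|<R}|(\chi_Ru)(x)-(\chi_Ru)(y)|\,|z|^{1-\nu}dy+CR^{1-\nu}.
$$
The Cauchy--Schwarz inequality gives, uniformly in $\eps$,
$$
\int_0^T\!\!\int f(u)\,|v_\eps[u]|\,|\nabla\phi_R|\le C\big(R^{N-b-\sigma-\theta b/2}+R^{N-\theta b-\nu}\big)=o(R^{N-b}).
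$$
Since $\int u_0\phi_R\le-c'R^{N-b}$, the weak formulation shows that $\int u(T)\phi_R<0$ for large $R$. \qed

\section{Comparison with Barenblatt solutions for $m=2$}\label{sec.B}

From now on $f(k)=|k|$ and $\beta=1/\nu$. Getoor's formula \cite{Getoor} states that $(-\Delta)^\sigma(1-|x|^2)_+^\sigma=Nc_1$ in $B_1$. We let $c_2$ be the integral of $(1-|x|^2)_+^\sigma$. Explicitly,
\begin{equation}\label{getoor}
c_1=\frac{4^\sigma\Gamma(1+\sigma)\Gamma(\nu/2)}{N\,\Gamma(N/2)},\qquad c_2=\frac{\pi^{N/2}\Gamma(1+\sigma)}{\Gamma(1+\nu/2)},\qquad\text{so that}\quad\omega=2^{1-\nu}\kappa\,\frac{c_2}{c_1}.
\end{equation}
By radial symmetry and scaling, $\Theta_\lambda=A(\lambda-|x|^2)_+^\sigma$ satisfies $v[\Theta_\lambda]=c_1Ax$ on its support.

\medskip

\noindent{\sc Proof of Theorem \ref{ThmB}, part (a).} We work on a bounded time interval, on which the constants may depend. Write $A=A(t+t_0)$, $\mu=\mu(t)$ and $R=R_{\mu(t)}(t+t_0)$. The barrier in \eqref{comp} is $\Theta=\Theta_{R^2}$. From \eqref{baren}, \eqref{comp} and \eqref{getoor},
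\begin{equation}\label{ode}
A'=-\nu c_1A^2,\qquad(R^2)'=2c_1AR^2-2^{2-\nu}\kappa R^{2-\nu}(\mu-M).
\end{equation}

\step{Moments.} For $h=\phi\sign k$ with $\phi\ge0$, we have $\Psi=\phi|u|$, $Y=u\nabla\phi$ and $\Phi=0$. So $\NN_\eps[h]$ is given by \eqref{sym}. Take $\phi=\jp{x}^n/(1+\jp{x}^n/j)$. Uniformly in $j$,
$$
|z\cdot(\nabla\phi(x)-\nabla\phi(y))|\le C(\phi(x)+\phi(y))\min\{|z|^2,|z|\}.
$$
Hence $\frac d{dt}\int\phi|u|\le C\int\phi|u|$. Letting $j\to\infty$, we find that all moments of $|u|$ are bounded. By a cutoff argument, \eqref{entropy} then also holds for $h=\phi\sign k$ when $\phi\ge0$ has bounded second derivatives in $x$ and bounded $\partial_t\phi$. For such $h$ the lower limit in \eqref{entropy} is a limit.

\step{The functional.} To each pair $(x,k)$ we attach the label
$$
\lambda(x,k)=|x|^2+|k/A|^{1/\sigma},
$$
so that $|k|=\Theta_\lambda(x)$. We call $(x,k)$ \emph{occupied} if $k$ lies between $0$ and $u(x)$. We write $\occ{F}$ for the integral of $F$ over the occupied pairs. On these pairs $\lambda\le|x|^2+C$, so all the quantities $\occ{\lambda^n}$ are bounded. Put
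$$
\mathcal H=\occ{(\lambda-R^2)_+},\qquad\mathfrak m=\occ{\one_{\lambda>R^2}}=\int(|u|-\Theta)_+\,dx .
$$
We have $\mathcal H(0)=0$, and we must prove that $\mathcal H\equiv0$.

For $\delta\le1$ the set $\{R^2<\lambda<R^2+\delta\}$ has measure at most $C\delta$. So $\mathfrak m\le C\delta+\mathcal H/\delta$. As $\mathfrak m$ is also bounded, it follows that
\begin{equation}\label{bath}
\mathfrak m^2\le C\mathcal H .
\end{equation}

Let $H$ be smooth and convex, with $H=0$ on $(-\infty,0]$ and $H'=1$ on $[\delta,\infty)$. Below, $H'$ stands for $H'(\lambda-R^2)$. We take
$$
h=H(\lambda(x,k)-R^2)\sign k=\int\big(\one_{k>\Theta_\lambda}-\one_{k<-\Theta_\lambda}\big)H'\,d\lambda .
$$
This is the sum of $H(|x|^2-R^2)\sign k$ and an admissible function, so \eqref{entropy} applies to it. We have $\int\Psi=\occ{H(\lambda-R^2)}$ and, as in \eqref{super},
$$
\NN_\eps[h]=\sum_\pm\int I_\eps(\Theta_\lambda,\pm u)\,H'\,d\lambda .
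$$
We insert \eqref{kato} and treat its three terms in turn, using the change of variable $|dk|=\partial_\lambda\Theta_\lambda\,d\lambda$.

\step{The local terms.} Let $A=\lambda=1$ and $d=1-|x|^2>0$. Since $\Theta_1\in C^\sigma$, we have $|v_\eps[\Theta_1]|\le C$. Splitting the integral at $|z|=d/4$ gives $|\LL_\eps\Theta_1|\le Cd^{-\sigma}$. So $|G_\eps|\le Cd^{\sigma-1}$. By scaling, $|G_\eps|\le CA\lambda\,\partial_\lambda\Theta_\lambda$ in general. Moreover,
$$
\lim_{\eps\to0}G_\eps=-c_1A\,\nabla\cdot(x\Theta_\lambda)=c_1A\Big(2|x|^2-\frac N\sigma(\lambda-|x|^2)\Big)\partial_\lambda\Theta_\lambda .
$$
At fixed $k$ we have $\partial_t\lambda=\nu c_1A(\lambda-|x|^2)/\sigma$, by \eqref{ode}. Dominated convergence and $\nu-N=2\sigma$ show that $\int\partial_t\Psi$ and the terms with $G_\eps$ add up, in the limit, to
\begin{equation}\label{local}
\occ{H'\,\big(2c_1A\lambda-(R^2)'\big)} .
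\end{equation}

\step{The truncation error.} Put $\psi(\tau)=\tau_+^\sigma$ and $\tau=\lambda-|y|^2$. For $|z|=\eps$ we have $\Theta_\lambda(y\pm z)=A\psi(\tau-\eps^2\mp2y\cdot z)$. Furthermore $w_+(y)\le|u(y)|$, and $w_+(y)=0$ unless $\tau\le C$. Now
$$
\int_{\mathbb R}|\psi(\tau+\xi)+\psi(\tau-\xi)-2\psi(\tau)|\,d\tau=C|\xi|^{1+\sigma},\qquad
\int_{-\infty}^{C}|\psi(\tau-\eps^2)-\psi(\tau)|\,d\tau\le C'\eps^2 .
$$
So the terms with $e_\eps$ are bounded by $C\eps^{1-\sigma}\int\jp{y}^2|u|\,dy$, which tends to zero.

\step{The dissipation.} It remains to bound from below
$$
\mathcal D_\eps=\sum_\pm\int H'\iint_{|z|>\eps}JB\,dx\,dy\,d\lambda .
$$
For the barrier $\Theta_\lambda$, the kernel \eqref{J} is
$$
J(x,y)=2\kappa\,\partial_\lambda\Theta_\lambda(x)\,\frac{\lambda-x\cdot y}{|z|^\nu}.
$$
It can be negative only when $y$ lies outside the support of $\Theta_\lambda$.

Let $\ell(x,k)=\lambda(x,k)\sign k$, which is increasing in $k$. Let $\CC$ be the set of $(x,k,y,l)$ such that
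$$
\begin{array}{rlll}
\text{either}&k<u(x),&l>u(y),&\ell(x,k)>\ell(y,l),\\[1mm]
\text{or}&k>u(x),&l<u(y),&\ell(x,k)<\ell(y,l).
\end{array}
$$
For $k=\pm\Theta_\lambda(x)\ne0$, the function $B(x,y)$ associated with $(\Theta_\lambda,\pm u)$ is exactly the length of the set $\{l:(x,k,y,l)\in\CC\}$. With $\lambda=\lambda(x,k)$ and $\lambda'=\lambda(y,l)$, we get
$$
\mathcal D_\eps=2\kappa\int_{\CC\cap\{|z|>\eps\}}H'(\lambda-R^2)\,\frac{\lambda-x\cdot y}{|z|^\nu}\,dx\,dk\,dy\,dl .
$$
In $\CC$ the pair with the larger label is always occupied. The set of pairs with label below $\lambda$ has measure $C\lambda^{\nu/2}$. So the integral converges absolutely, with bound $C_\eps\occ{\lambda^{1+\nu/2}}$.

The set $\CC$ is invariant under the exchange of $(x,k)$ and $(y,l)$. Hence
\begin{equation}\label{dissip}
\mathcal D_\eps=\kappa\int_{\CC\cap\{|z|>\eps\}}\frac{H'(\lambda-R^2)(\lambda-x\cdot y)+H'(\lambda'-R^2)(\lambda'-x\cdot y)}{|z|^\nu}.
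\end{equation}
\emph{This integrand is nonnegative.} Indeed, suppose that $\lambda\ge\lambda'$. Since $|x|^2\le\lambda$ and $|y|^2\le\lambda'$, we have $2x\cdot y\le\lambda+\lambda'\le2\lambda$. As $H'$ is nondecreasing, the numerator is at least $H'(\lambda'-R^2)(\lambda+\lambda'-2x\cdot y)\ge0$.

We now keep only a part of $\CC$ in \eqref{dissip}, together with its image under the exchange. It consists of the points where $(x,k)$ is occupied, $\lambda>R^2$, $|l|<\Theta(y)$, and $(l-u(y))\sign k>0$. Let $\bar u$ be the truncation of $u$ to $[-\Theta,\Theta]$. For given $(x,k)$, the set of such $(y,l)$ has measure
$$
q=\int(\Theta-\bar u\sign k)\,dy,\qquad\mu-M-\mathfrak m\le q\le2\mu .
$$
For $|x|,|y|\le\sqrt\lambda$ we have
$$
(\lambda-x\cdot y)|z|^{-\nu}\ge2^{1-\nu}\lambda^{1-\nu/2}.
$$
If $\nu\ge2$, this follows from $\lambda-x\cdot y\ge|z|^2/2$ and $|z|\le2\sqrt\lambda$. If $\nu<2$, then $N=1$, and we use $\lambda-xy\ge\sqrt\lambda\,|z|$ instead. We conclude that $\mathcal D_\eps$ is bounded below by a nonnegative quantity that increases, as $\eps\to0$, to
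\begin{equation}\label{gain}
2^{2-\nu}\kappa\,\occ{H'\,\lambda^{1-\nu/2}q} .
\end{equation}

\step{Conclusion.} Subtract \eqref{gain} from \eqref{local} and use \eqref{ode}. For $\lambda>R^2$, the factor multiplying $H'$ is
$$
2c_1A(\lambda-R^2)+2^{2-\nu}\kappa\big(R^{2-\nu}(\mu-M)-\lambda^{1-\nu/2}q\big)\le C(\lambda-R^2)+C\mathfrak m .
$$
The constant does not depend on $\delta$. Letting $\delta\to0$ in \eqref{entropy} and using \eqref{bath}, we obtain
$$
\mathcal H(t)\le C\int_0^t(\mathcal H+\mathfrak m^2)\,d\tau\le C\int_0^t\mathcal H\,d\tau .
$$
By Gronwall's lemma $\mathcal H\equiv0$, which is \eqref{comp}.

Both $u$ and $U_M(\cdot,t+t_0)$ have integral $M$ and lie below $\Theta$, which has integral $\mu(t)$. This gives \eqref{rate}. The bound on the support follows from \eqref{baren}. \qed

\section{The minority phase for $m=2$}\label{sec.minor}

We prove Theorem \ref{ThmB}(b). Let $M>0$ and $U=U_M$. By part (a), on every interval $1\le t\le\Lambda$ the functions $u^T(t)$ are uniformly bounded. They converge to $U(t)$ in $L^1$ as $T\to\infty$, uniformly in $t$.

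\subsection{Decay faster than every power}

Given $n$, consider the barrier
$$
\Theta(x,t)=Dt^{-n}\jp{\xi}^{-b},\qquad\xi=xt^{-1/\nu}.
$$
It is of the type considered in Lemma \ref{LemAlg}, with $L=t^{1/\nu}$. We apply \eqref{super} and \eqref{alg} to $-u$, with $\Theta_\lambda=\lambda\Theta$, $\pi$ uniform on $(1,2)$, and $r=r_0t^{1/\nu}$, where $r_0\le\eta$. We find that $\iint(-u-\lambda\Theta)_+\,dx\,d\pi$ is nonincreasing for $t\ge T$, provided that for all $\xi$ and $t\ge T$
\begin{equation}\label{fast}
-n+\frac b\nu\frac{|\xi|^2}{\jp{\xi}^2}+\kappa\int_{|\xi-y|>r_0}\Big(2\sigma+b\,\frac{\xi\cdot(\xi-y)}{\jp{\xi}^2}\Big)\frac{u^t_+(y,1)}{|\xi-y|^\nu}\,dy\ge CM_-(t).
\end{equation}

For fixed $b$ and $r_0$ the kernel in \eqref{fast} is bounded. So we may replace $u_+^t(\cdot,1)$ by $U(\cdot,1)$, with an error that tends to zero uniformly in $\xi$. Since $U$ is radially nonincreasing, pairing the points $y=\xi\pm z$ shows that the term with $\xi\cdot(\xi-y)$ then has a nonnegative integral.

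Put $\xi_0=R_M(1)/2$. Choose $b>N$ so large that the second term in \eqref{fast} exceeds $n+1$ for $|\xi|\ge\xi_0$. Then choose $r_0\le\eta$ so small that
$$
2\sigma\kappa\int_{|\xi-y|>r_0}U(y,1)\,|\xi-y|^{-\nu}dy\ge n+1\qquad\text{for }|\xi|\le\xi_0 .
$$
Since $M_-(t)\to0$, \eqref{fast} holds for $t\ge T$ when $T\in\TT$ is large. Finally, $u(T)$ is bounded with compact support, so we can choose $D$ with $-u(T)\le\Theta(T)$. It follows that $u_-\le\Theta\le Dt^{-n}$ for $t\ge T$.

\subsection{Annihilation in finite time for $s>1/2$}

Now $\sigma<1/2$, so the kernel $z|z|^{-\nu}$ belongs to $L^1+L^\infty$. Hence $v[u^T]$ is bounded and converges uniformly to $v[U]$ for $1\le t\le\Lambda$. Put $r=2R_M(1)$, and fix $\Lambda\ge3$ with $R_M(\Lambda-1)\ge3r$. We take $T\in\TT$ large and write $u$ for $u^T$. Then $u(1)$ is supported in $B_r$.

\step{The negative phase stays in $B_r$.} We have $x\cdot v[U]>0$ for $x\ne0$. Inside the support this quantity equals $c_1A|x|^2$, and outside it follows from $x\cdot z>0$. So for large $T$ we have $x\cdot v[u]>0$ when $r\le|x|\le r+1$ and $1\le t\le\Lambda$.

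Let $\phi$ be smooth, radial and nondecreasing, zero on $B_r$, positive for $|x|>r$, and constant for $|x|\ge r+1$. With $h=-\phi\one_{k<0}$, inequality \eqref{entropy} reads
$$
\frac d{dt}\int\phi u_-\le-\int u_-\,v[u]\cdot\nabla\phi\le0 .
$$
Thus $u_-=0$ outside $B_r$ for $1\le t\le\Lambda$.

\step{The positive phase covers $B_r$.} There is $k_0'>0$ such that $U\ge3k_0'$ on $B_{2r}\times[\Lambda-1,\Lambda]$. For $j\ge0$ put
$$
k_j=k_0'(1+2^{-j}),\qquad Q_j=B_{r(1+2^{-j})}\times\big(\Lambda-\tfrac12(1+2^{-j}),\Lambda\big),\qquad a_j=|\{u<k_j\}\cap Q_j| .
$$
Then $a_0\to0$ as $T\to\infty$. Let $\zeta\ge0$ be a smooth cutoff, equal to $1$ on $Q_{j+1}$ and to $0$ outside $Q_j$ for $t<\Lambda$, with first derivatives $O(2^j)$. We take
$$
h=-\zeta\,w(k),\qquad w(k)=\min\{(k_j-k)_+,\ k_j-k_0'/2\}.
$$
Define
$$
\Psi_j(u)=\int_u^\infty w\,dk,\qquad Y_j(u)=\int_u^\infty f'w\,dk,\qquad\Phi_j(u)=-\int_u^\infty f|w'|\,dk .
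$$
These functions are bounded on the range of $u$ and vanish for $u\ge k_j$. Also $\Psi_j\ge w^2/2$. The quantities \eqref{triple} are $\zeta(\Psi_j(u)-\Psi_j(0))$, $(Y_j(u)-Y_j(0))\nabla\zeta$ and $\zeta(\Phi_j(u)-\Phi_j(0))$. Their constant parts cancel in \eqref{entropy}, because $Y_j(0)=-\Phi_j(0)$ and $\nabla\cdot v[u]=(-\Delta)^\sigma u$.

We symmetrize $\int\zeta\Phi_j(u)\LL_\eps u$. When $\zeta(x)\ge\zeta(y)$ we write
$$
(\zeta\Phi_j)(x)-(\zeta\Phi_j)(y)=\zeta(y)\big(\Phi_j(u(x))-\Phi_j(u(y))\big)+(\zeta(x)-\zeta(y))\,\Phi_j(u(x)).
$$
The first term, multiplied by $u(x)-u(y)$, is at least $\frac12k_0'\zeta(y)\,|w(u(x))-w(u(y))|^2$. The second term contributes $O(2^ja_j)$, since $\int\min\{2^j|z|,1\}|z|^{-\nu}dz\le C2^j$. The terms with $\partial_t\zeta$ and $Y_j\,v\cdot\nabla\zeta$ obey the same bound. Writing $Q_{j+1}=B\times I$, we obtain
$$
\sup_{t\in I}\int_Bw(u)^2\,dx+\int_I[w(u)]^2_{H^\sigma(B)}\,dt\le C2^ja_j .
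$$
The fractional Sobolev inequality on $B$ (see \cite{DPV}) and H\"older's inequality give
$$
\iint_{Q_{j+1}}w(u)^{2+4\sigma/N}\le C(2^ja_j)^{1+2\sigma/N}.
$$
On $\{u<k_{j+1}\}$ we have $w(u)\ge2^{-j-1}k_0'$. Hence $a_{j+1}\le C^{j+1}a_j^{1+2\sigma/N}$, with $C$ independent of $j$ and $T$. For large $T$, $a_0$ is small enough to force $a_j\to0$.

Therefore $u\ge k_0'$ on $B_r\times(\Lambda-\frac12,\Lambda)$. By the first step, $u_-\equiv0$ at these times, and so at all later times. \qed

\section{Comments and open problems}\label{sec.comm}

\noindent$\bullet$ \textbf{No annihilation at a distance for $m=2$.} Let $s>1/2$, so that $|v|\le V$ for some $V$. Suppose that $(u_0)_+$ is supported in $B_r$ and that $(u_0)_-$ has unbounded support. Let $\psi$ be smooth and nondecreasing, zero on $(-\infty,0]$, positive on $(0,\infty)$, and eventually constant.

The choice $h=\psi(|x|-r-Vt)\one_{k>0}$ shows that $u_+(t)$ is supported in $B_{r+Vt}$. Fix $T$ and put $\phi=\psi(|x|+Vt-r-2VT)$. For $t\le T$ this function vanishes on the support of $u_+$. The choices $h=\pm\phi$ then give
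$$
\frac d{dt}\int\phi u_-=\int u_-(\phi_t-v\cdot\nabla\phi)\ge0 .
$$
So $u_-(T)\not\equiv0$ for every $T$, in contrast with Theorem \ref{ThmA}(b).

\medskip

\noindent$\bullet$ \textbf{Case $m=2$, $s\le1/2$.} We expect annihilation in finite time here too. The difficulty is that $v$ need not be bounded. We cannot exclude that a very small amount of the negative phase travels with the free boundary of the positive one.

\medskip

\noindent$\bullet$ \textbf{Case $m>2$.} Lemma \ref{LemLoss} uses $m<2$, and Section \ref{sec.B} uses the explicit profiles \eqref{baren}. Neither argument applies as it stands.

\medskip

\noindent$\bullet$ \textbf{Asymptotic profiles.} For $m<2$, Theorem \ref{ThmA}(b) reduces the asymptotic behaviour of signed solutions to that of nonnegative ones. We make no claim about the limit profile in that range. For $M=0$, our estimates show that solutions with fast decaying data (compactly supported data, if $m=2$) lose mass at an algebraic rate. The exponents $\omega$ and $\omega_1$ are not claimed to be optimal. It would be interesting to find the true rates and the corresponding self-similar solutions.

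\end{document}
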